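\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Global hyperbolicity and splitting of spacetimes with a parallel null vector and complete wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
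\maketitle

\noindent Minguzzi has shown that an Eisenhart spacetime with compact wave fronts, defined for all times and satisfying the null convergence condition, is the product of a Riemannian manifold and the Minkowski plane. We extend this theorem to complete wave fronts: the spacetime splits if and only if it contains a complete lightlike line transverse to the parallel null vector. We assume no geodesic completeness, no causality condition, and no bound on the growth of the metric coefficients. The proof rests on a second theorem. If the wave fronts are complete and the null convergence condition holds, then finiteness of the Lorentzian distance is equivalent to global hyperbolicity. In mechanical terms, an action which is bounded from below is coercive, although the Euler-Lagrange flow may be incomplete. This is proved by replacing a path with a moving probability measure, which is then smoothed by a nonlinear elliptic equation with compactly supported limit solutions.

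\tableofcontents

\section{Introduction}

Fix a connected manifold $Q$ of dimension $d\ge1$ and an open interval $T\subset\R$. On $E=T\times Q$ we consider the Lagrangian
\begin{equation}\label{lag}
L(t,q,v)=\tfrac12\,a_t(v,v)+b_t(v)-V(t,q),
\end{equation}
where the Riemannian metric $a_t$, the 1-form $b_t$ and the function $V$ are $C^\infty$ in $(t,q)$. For events $e_i=(t_i,q_i)$ with $t_0<t_1$, the least action $S(e_0,e_1)\in[-\infty,+\infty)$ is the infimum of $\int_{t_0}^{t_1}L\,\dd t$ over the piecewise $C^1$ paths from $e_0$ to $e_1$. The associated Eisenhart, or Brinkmann, spacetime is $M=E\times\R$ with the metric
\begin{equation}\label{eis}
g=a_t-2\,\dd t\,(\dd y-b_t)-2V\dd t^2 .
\end{equation}
The vector field $n=\p_y$ is null and parallel. The Riemannian manifolds $(Q,a_t)$ are the \emph{wave fronts}. We say that they are complete if $a_t$ is complete for each $t$, with no uniformity in $t$.

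For $v\in T_qQ$ the vector $X=\p_t+v+L(t,q,v)\,n$ is lightlike, and we set
\[
\Rc(t,q,v)=Ric_g(X,X).
\]
This is a polynomial in $v$ with quadratic part $Ric_{a_t}(v,v)$, and the null convergence condition is the inequality $\Rc\ge0$ \cite[Props.\ 11.1, 11.2]{min}. If $a$ is independent of time and $b=0$, then $\Rc=Ric_a(v,v)+\Delta V$.

In \cite[Theor.\ 11.12]{min} Minguzzi proved that if $Q$ is compact, $T=\R$ and $\Rc\ge0$, then the global weak KAM solution is smooth and unique up to constants, and $(M,g)$ is the product of $(Q,a_0)$ and the Minkowski plane. His proof compares the total volumes of the wave fronts by means of the area theorem, so it is tied to compactness. His non-compact statement \cite[Theor.\ 11.8]{min} assumes that a global $C^2$ solution of the Hamilton-Jacobi equation with complete characteristics is already given. The extension of the rigidity to complete manifolds is left open in \cite[Sects.\ 12, 13]{min}, also for autonomous systems.

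We obtain this extension for arbitrary time dependence. Our results are the following, the wave fronts being complete in all of them.
\begin{itemize}
\item Theorem \ref{split}: if $\Rc\ge0$ and one motion $\gamma:\R\to Q$ minimizes the action between any two of its points, then the two Busemann functions of $\gamma$ coincide and are smooth, and $(M,g)$ splits off the Minkowski plane. Such a motion is necessary for the splitting, and it always exists when $Q$ is compact and $T=\R$. For smooth data we thus recover \cite[Theor.\ 11.12]{min}.
\item Theorem \ref{gh}: if $\Rc\ge0$, or more generally if $\Rc$ is bounded from below on compact time intervals, then $(M,g)$ is globally hyperbolic as soon as its Lorentzian distance is finite.
\item Corollary \ref{slab}: under the same bound on $\Rc$, strong causality at a single point makes a whole time slab around that point globally hyperbolic.
\end{itemize}

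Let us compare these statements with earlier work. Galloway's null splitting theorem \cite{gal} places a lightlike line in a totally geodesic null hypersurface, provided the spacetime is null geodesically complete. A recent variant assumes instead global hyperbolicity and finite compactness, with the timelike convergence condition \cite[Theor.\ 4.3]{ray}. Assouline and Mazzucchelli \cite{am} prove a splitting theorem for autonomous systems with $b=0$ and $U=-V>0$. They assume that the conformal metrics $Ua$ and $U^{-1}a$ are complete, the second assumption making the motions complete. Their curvature condition concerns a single energy level, so neither of the two theorems contains the other. For compact wave fronts and null Ricci tensor there is a related rigidity theorem by Ammann, Gl\"ockle and Kr\"oncke \cite{agk}.

For non-compact wave fronts the known criteria for global hyperbolicity require a subquadratic potential \cite{fs}, \cite[Cor.\ 4.29]{min}, or a finite least action together with a complete Euler-Lagrange flow \cite[Cor.\ 5.18]{min}. Cairo \cite{cairo} dispenses with growth assumptions for the four-dimensional vacuum pp-waves, showing that the distinguishing ones are plane waves. Her argument uses the power series of the harmonic profile. Under the hypotheses of Theorem \ref{gh} the Euler-Lagrange flow can be incomplete (Sect.\ \ref{inc}), so the theorem cannot be reduced to \cite[Cor.\ 5.18]{min}.

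The main difficulty is that the Laplacian comparison theorem needs minimizers, while a minimizing sequence could run to infinity and back within a very short time. To exclude this we average over displaced paths, as Marchal did to exclude collisions \cite{marchal}. The average must have a fixed finite size, and it must be taken in regions where we have no control on the coefficients. We produce it with the equation $\rho-\tau\Delta P(\rho)=\mu$, where $P$ is essentially zero at low densities. The fact that nonlinear diffusion decreases the action of a curve of measures under a Ricci bound comes from the Eulerian calculus of Otto and Westdickenberg \cite{ow}, developed in \cite{ds,ams}; see \cite{lee} for Hamiltonian versions of displacement convexity. Lemma \ref{smooth} is an elliptic form of that calculus for the Lagrangian (\ref{lag}). The support of $P(\rho)$ is controlled with the barrier used for non-degeneracy in the obstacle problem \cite{caf}. Once minimizers are available, the splitting follows the scheme of Cheeger and Gromoll \cite{cg}, and its last step is that of \cite[Theor.\ 11.8]{min}.

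\subsection{Action and causality}

We write $S(e,e)=0$, and $S(e_0,e_1)=+\infty$ if $t_0\ge t_1$ and $e_0\neq e_1$. We say that $S$ is \emph{finite} if $S(e_0,e_1)>-\infty$ whenever $t_0<t_1$. The action is \emph{coercive} if, for every $e_0,e_1$ and $A$, the paths from $e_0$ to $e_1$ with action at most $A$ lie in one compact set. A real function $u$ is \emph{dominated} if $u(e_1)-u(e_0)\le S(e_0,e_1)$ for $t_0<t_1$. A path is \emph{$u$-calibrated} if the increment of $u$ equals the action on each of its subarcs. An \emph{entire minimizer} is a path $\gamma:\R\to Q$ which realizes $S$ between any two of its points.

We use the following results of \cite{min}.
\begin{itemize}
\item[(D1)] $(e_0,y_0)\ll(e_1,y_1)$ if and only if $t_0<t_1$ and $y_1-y_0>S(e_0,e_1)$. The Lorentzian distance is finite if and only if $S$ is finite. The entire minimizers are the projections of the complete lightlike lines (achronal lightlike geodesics) not tangent to $n$ (Theors.\ 1.5, 2.7, Lemma 2.1, Cor.\ 2.8).
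\item[(D2)] $S$ satisfies the triangle inequality. If it is finite, it is lower semi-continuous on $E\times E$ and continuous on $\{t_0<t_1\}$ (Cor.\ 2.9, Prop.\ 4.5).
\item[(D3)] $(M,g)$ is globally hyperbolic if and only if the action is coercive. In this case $S$ is finite and is attained on smooth solutions of the Euler-Lagrange equation (Prop.\ 4.26, Theor.\ 4.27, Cor.\ 4.28).
\item[(D4)] $(M,g)$ is strongly causal at $(e,y)$ if and only if $S$ is lower semi-continuous at $(e,e)$. It is causally simple if and only if $S$ is lower semi-continuous, and attained wherever it is finite (Theors.\ 4.8, 4.24).
\end{itemize}

\section{The Bochner identity and two compactness lemmas}

Norms, gradients, divergences and Laplacians refer to $a_t$ at fixed $t$. We denote by $m_t$, $\dist_t$ and $\Ball_t(x,r)$ the volume, the distance and the open balls of $a_t$, and we write $\av{f}=\int f\,\dd m_t$. The Hamiltonian is $H(t,q,p)=\frac12|p-b_t|^2+V$. For a smooth function $\varphi(t,q)$ let
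\begin{align*}
v[\varphi]&=\nabla\varphi-b_t^\sharp, & h[\varphi]&=\p_t\varphi+H(t,q,\dd_q\varphi),\\
B[\varphi]&=\tfrac12a_t^{-1}\big(\p_ta_t+\mathcal L_{v[\varphi]}a_t\big), & \theta[\varphi]&=\operatorname{tr}B[\varphi]=\Delta\varphi+k,
\end{align*}
where $k=\p_t\ln\sqrt{\det a_t}-\dv b_t^\sharp$. The endomorphism $B$ is self-adjoint, so $|B|^2\ge\theta^2/d$. The Hamilton-Jacobi equation is $h[\varphi]=0$, and the characteristics of a solution are the integral curves of $v[\varphi]$.

We need three identities. Completing the square gives, for every tangent vector $w$,
\begin{equation}\label{young}
L(w)=(\p_t+w)\varphi-h[\varphi]+\tfrac12|w-v[\varphi]|^2 .
\end{equation}
The divergence theorem gives, for $f$ of compact spatial support and every $\varphi$,
\begin{equation}\label{trans}
\tfrac{\dd}{\dd t}\av{f}=\av{(\p_t+v[\varphi])f+\theta[\varphi]f}.
\end{equation}
Finally, the Bochner identity of \cite[Remark 11.7 and App.\ B]{min} states that for every smooth $\varphi$
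\begin{equation}\label{boch}
\Delta h[\varphi]=(\p_t+v[\varphi])\,\theta[\varphi]+|B[\varphi]|^2+\Rc(t,q,v[\varphi]).
\end{equation}

If $\Rc(t,q,\cdot)$ is bounded from below for each $(t,q)$, then $Ric_{a_t}\ge0$. If moreover $a_t$ is complete, the Riemannian Laplacian comparison theorem \cite{calabi,cg} gives
\begin{equation}\label{cal}
\Delta\dist_t(x,\cdot)^2\le2d
\end{equation}
in the sense of upper support functions and in the sense of distributions.

\begin{lemma}\label{unif}
Let the wave fronts be complete, let $I\subset T$ and $K\subset Q$ be compact, and let $R>0$. The set of points $x$ such that $\dist_t(x,K)\le R$ for some $t\in I$ is relatively compact.
\end{lemma}

\begin{proof}
For $s\in I$ the set $K_s=\{\dist_s(\cdot,K)\le3R\}$ is compact. For $t$ near $s$ we have $a_t\ge a_s/4$ on $K_s$, so a curve from $K$ which leaves $K_s$ has $a_t$-length at least $3R/2$. Finitely many such time intervals cover $I$.
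\end{proof}

\begin{lemma}\label{short}
Let $I\subset T$ and $K'\subset K\subset Q$ be compact, with $K'$ in the interior of $K$. There are $c,C>0$ such that every path in $I\times K$ of duration $\delta$, with one endpoint in $K'$ and the other in $\p K$, has action at least $c/\delta-C$.
\end{lemma}

\begin{proof}
Over $I\times K$ we have $L\ge a'(v,v)-C'$ for some fixed Riemannian metric $a'$ and constant $C'$. The $a'$-length of the path is bounded away from zero, and the claim follows from the Cauchy-Schwarz inequality.
\end{proof}

Suppose that $S$ is finite, and let $e_\pm=(t_\pm,q_\pm)$ with $t_-<t_+$. On $(t_-,t_+)\times Q$ we define
\begin{equation}\label{exc}
u_-=S(e_-,\cdot),\qquad u_+=S(e_-,e_+)-S(\cdot,e_+),\qquad F_{e_-,e_+}=u_--u_+ .
\end{equation}
By (D2) the functions $u_\pm$ are continuous and dominated, and the \emph{excess} $F_{e_-,e_+}$ is non-negative. It measures the extra action needed to pass through a given event.

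\section{Clouds and their smoothing}

\begin{definition}
A \emph{cloud} on $I=[s_0,s_2]$ is a smooth function $\mu:I\times Q\to[0,\infty)$ of compact support such that $\av{\mu}=1$ for every $t$. It has \emph{action at most $A$} if for every smooth $\varphi$
\begin{equation}\label{cloud}
\big[\av{\varphi\mu}\big]_{s_0}^{s_2}-\int_I\av{h[\varphi]\,\mu}\,\dd t\le A .
\end{equation}
\end{definition}

Suppose that the measures $\mu\,\dd m_t$ are transported by the flow of a smooth time dependent vector field, and that the flow lines which carry them have action at most $A$. Then $\mu$ has action at most $A$, by (\ref{young}). Condition (\ref{cloud}) is also preserved by convex combinations.

For $0<\lambda<\Lambda$ we set $\ell=\ln(\Lambda/\lambda)$. For a density $\rho$ on a wave front we use the truncated entropy
\[
Z(\rho)=\av{\rho\,G(\rho)},\qquad G(s)=\min\{\max\{\ln(s/\lambda),0\},\ell\},
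\]
with $G=0$ on $[0,\lambda]$. Thus $Z(\rho)=0$ if $\rho\le\lambda$, while $Z(\rho)\ge\ell\int_{\{\rho\ge\Lambda\}}\rho\,\dd m_t$ in general.

\subsection{Smoothing on a closed manifold}

In this subsection the configuration space is a closed connected manifold $N$, and no sign is imposed on the curvature.

\begin{lemma}\label{smooth}
Let $\mu$ be a cloud on $I\times N$ with action at most $A$. Let $\tau:I\to(0,1]$ be smooth, and let $P:\R\to\R$ be smooth and convex, with $P(0)=0$ and $0<\varepsilon\le P'\le1$. The equation
\begin{equation}\label{res}
\rho-\tau\Delta P(\rho)=\mu
\end{equation}
has a unique smooth solution. It is a cloud, and $0<\rho(t,\cdot)\le\max\mu(t,\cdot)$. Moreover, there is a smooth function $\varphi$ with the following properties, where $P=P(\rho)$ and
\begin{gather*}
v=v[\varphi],\qquad\theta=\theta[\varphi],\qquad\sigma=\tau P'(\rho)\,\theta,\qquad w=v-\nabla\sigma,\\
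\mathcal A=\int_I\av{\rho L(w)}\,\dd t,\qquad\mathcal D=\int_I\Big\langle\frac{\tau P\theta^2}{2d}+\frac{\rho|\nabla\sigma|^2}{2}\Big\rangle\dd t .
\end{gather*}
\begin{itemize}
\item[(a)] The measures $\rho\,\dd m_t$ are transported by the flow of $w$, and
\begin{equation}\label{master}
\mathcal A+\mathcal D+\int_I\tau\av{P\,\Rc(v)}\,\dd t\le A+\frac d2\int_I\frac{\dot\tau^2}{\tau}\,\dd t-\big[\tau\av{Pk}\big]_{s_0}^{s_2}.
\end{equation}
\item[(b)] If $P'=1$ on $[\lambda,\infty)$ and $\tau=1$ on $[s_1,t_*]\subset I$, then
\begin{equation}\label{ent}
\big|Z(\rho(t_*,\cdot))-Z(\rho(s_1,\cdot))\big|\le1+\sqrt{2(d+\ell)(t_*-s_1)\,\mathcal D}\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
In the unknown $p=P(\rho)$, Eq.\ (\ref{res}) reads $-\tau\Delta p+P^{-1}(p)=\mu$. This is the Euler equation of a strictly convex coercive functional on $H^1(N)$, so it has a unique solution, which is smooth by elliptic regularity. The linearized operator is invertible, so the solution is smooth in $t$ as well. Evaluating (\ref{res}) at the extrema of $\rho$ gives $0\le\rho\le\max\mu$, and integrating it gives $\av\rho=1$. Since $\tau\Delta p\le p/\varepsilon$, the strong maximum principle gives $\rho>0$. We note that $0\le P\le\rho$, so that $\av P\le1$, and that $\rho P'-P\ge0$ by convexity.

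(a). The equation $(\p_t+v[\psi])\rho+\theta[\psi]\rho=0$ can be written as
\[
\dv(\rho\nabla\psi)=-(\p_t+v[0])\rho-k\rho .
\]
The right-hand side has zero integral by (\ref{trans}), so there is a smooth solution $\psi$, and $v[\psi]$ transports $\rho\,\dd m_t$. Let $\varphi$ be the solution of the uniquely solvable linear equation
\[
\varphi-\tau P'(\rho)(\Delta\varphi+k)=\psi .
\]
Then $\psi=\varphi-\sigma$, $v[\psi]=w$ and $\theta[\psi]=\theta-\Delta\sigma$. The transport equation becomes
\begin{equation}\label{cont}
(\p_t+v)\rho=-\rho\theta+\dv(\rho\nabla\sigma).
\end{equation}

Let $h=h[\varphi]$ and $B=B[\varphi]$. By (\ref{young}), and then by (\ref{res}),
\begin{align}
\av{\rho L(w)}&=\tfrac{\dd}{\dd t}\av{\varphi\rho}-\av{h\rho}+\tfrac12\av{\rho|\nabla\sigma|^2}\nonumber\\
&=\tfrac{\dd}{\dd t}\av{\varphi\mu}-\av{h\mu}+\tfrac{\dd}{\dd t}\big(\tau\av{P(\theta-k)}\big)-\tau\av{P\Delta h}+\tfrac12\av{\rho|\nabla\sigma|^2}.\label{one}
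\end{align}
By (\ref{trans}) with $f=P\theta$, by (\ref{cont}) and by the definition of $\sigma$,
\begin{equation}\label{two}
\tau\tfrac{\dd}{\dd t}\av{P\theta}=\tau\av{P(\p_t+v)\theta}-\tau\av{(\rho P'-P)\theta^2}-\av{\rho|\nabla\sigma|^2}.
\end{equation}
We insert (\ref{boch}) and (\ref{two}) into (\ref{one}). The terms containing $(\p_t+v)\theta$ cancel, and we obtain
\begin{align*}
\av{\rho L(w)}={}&\tfrac{\dd}{\dd t}\av{\varphi\mu}-\av{h\mu}-\tfrac{\dd}{\dd t}\big(\tau\av{Pk}\big)+\av{P(\dot\tau\theta-\tau|B|^2)}\\
&-\tau\av{P\,\Rc(v)}-\tau\av{(\rho P'-P)\theta^2}-\tfrac12\av{\rho|\nabla\sigma|^2}.
\end{align*}
Since $|B|^2\ge\theta^2/d$,
\[
\dot\tau\theta-\tau|B|^2\le-\frac{\tau\theta^2}{2d}+\frac{d\,\dot\tau^2}{2\tau}.
\]
We discard the term containing $\rho P'-P$, integrate over $I$, and use (\ref{cloud}) and $\av P\le1$. This gives (\ref{master}).

(b). Let $U(s)=\int_0^sG$ and $\Pi(s)=sG(s)-U(s)$. The function $\Pi$ vanishes at $0$, and its derivative is the characteristic function of $(\lambda,\Lambda)$. Hence $0\le\Pi(\rho)\le(\rho-\lambda)_+\le P$, and $0\le Z(\rho)-\av{U(\rho)}\le1$. By (\ref{trans}) and (\ref{cont}),
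\[
\tfrac{\dd}{\dd t}\av{U(\rho)}=-\av{\Pi(\rho)\theta}-\int_{\{\lambda<\rho<\Lambda\}}a_t(\nabla\rho,\nabla\sigma)\,\dd m_t .
\]
For $t\in[s_1,t_*]$ we multiply (\ref{res}) by $G(\rho)$ and integrate, obtaining
\[
\int_{\{\lambda<\rho<\Lambda\}}\frac{|\nabla\rho|^2}{\rho}\,\dd m_t=\av{(\mu-\rho)G(\rho)}\le\ell .
\]
The Cauchy-Schwarz inequality now gives
\begin{align*}
\big|\tfrac{\dd}{\dd t}\av{U(\rho)}\big|&\le\av{P\theta^2}^{1/2}+\ell^{1/2}\av{\rho|\nabla\sigma|^2}^{1/2}\\
&\le\sqrt{2(d+\ell)}\;\Big\langle\frac{P\theta^2}{2d}+\frac{\rho|\nabla\sigma|^2}{2}\Big\rangle^{1/2},
\end{align*}
and (\ref{ent}) follows by integration in time.
\end{proof}

\subsection{Smoothing on complete wave fronts}

From here to the end of Subsection \ref{subl} we make the following assumptions.
\begin{itemize}
\item[(H)] $Q$ is non-compact, the wave fronts are complete, $S$ is finite, and $\Rc$ is bounded from below on $I\times TQ$ for every compact interval $I\subset T$.
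\end{itemize}
The essential feature of the next proposition is that its constant does not depend on how far the cloud travels.

\begin{proposition}\label{key}
Assume (H). Fix times $t_-<s_0<s_1<t_*<s_2<t_+$ in $T$, events $e_\pm$ at the times $t_\pm$, a compact set $K\subset Q$ and $A\in\R$. There is $C>0$ with the following property.

Let $\mu$ be a cloud on $I=[s_0,s_2]$ with action at most $A$, such that $\mu(s_0,\cdot)$ and $\mu(s_2,\cdot)$ are supported in $K$. Let $0<\lambda<\Lambda$ and $R>0$. Then for $t\in\{s_1,t_*\}$ there are measurable functions $\rho_t\ge0$ on $Q$, with $\av{\rho_t}\le1$, such that
\begin{itemize}
\item[(a)] $\rho_t\le\max\mu(t,\cdot)$;
\item[(b)] if $\mu(t,\cdot)$ is supported in $\Ball_t(x,r)$ with $r\le R$, then
\[
\int_{\Ball_t(x,R)}\rho_t\,\dd m_t\ge1-\frac{r^2+2d}{R^2};
\]
\item[(c)] $\av{F_{e_-,e_+}(t_*,\cdot)\,\rho_{t_*}}\le C$;
\item[(d)] $|Z(\rho_{t_*})-Z(\rho_{s_1})|\le C\sqrt{1+\ell}$.
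\end{itemize}
\end{proposition}

\begin{proof}
Let $u_\pm$ and $F=F_{e_-,e_+}$ be given by (\ref{exc}). Independently of $\mu,\lambda,\Lambda,R$, we fix a compact neighborhood $K'$ of $K$, a constant $\kappa\ge0$ such that $\Rc\ge-\kappa$ on $I\times TQ$, and a smooth function $\chi:I\to[0,1]$ which vanishes at $s_0$ and $s_2$ and equals $1$ on $[s_1,t_*]$.

\emph{Step 1: a closed manifold.} Let $K_\mu$ be the projection on $Q$ of the support of $\mu$, and choose $R_1\ge R$ with $\lambda R_1^2>8d\max\mu$. By Lemma \ref{unif} there is a relatively compact open set $\Omega$ which contains $K'$ and all the points $x$ with $\dist_t(x,K_\mu)\le3R_1$ for some $t\in I$. Let $\eta:Q\to[0,1]$ be smooth, of compact support, and equal to $1$ on an open set $\Omega'\supset\overline\Omega$. Choose a compact connected domain with smooth boundary containing the support of $\eta$ in its interior, and let $N$ be its double. We regard the domain as a subset of both $Q$ and $N$, and extend $\eta$ by zero.

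Let $a'$ be a Riemannian metric on $N$, and let $\omega:N\to[0,1]$ be smooth, zero on $\Omega$ and equal to $1$ outside $\Omega'$. For $\beta>0$
\[
\hat L=\eta L+\beta\omega\big(\tfrac12a'(v,v)+1\big)
\]
is a Lagrangian of the form (\ref{lag}) on $I\times N$, equal to $L$ over $\Omega$. Since $\omega=1$ wherever $\dd\eta\ne0$, we can fix $\beta$ so large that
\[
|u_\pm|\,|\dd\eta(v)|\le\beta\omega\big(\tfrac12a'(v,v)+1\big).
\]
Then $\eta u_\pm$ are dominated for $\hat L$. Indeed, along a smooth path $z$ in the interior of the domain, $u_\pm-\int L\,\dd t$ is non-increasing. So $u_\pm$ has bounded variation there, and as measures in time
\[
\dd(\eta u_\pm)\le\big(\eta L+|u_\pm|\,|\dd\eta(\dot z)|\big)\dd t\le\hat L\,\dd t .
\]
Outside the support of $\eta$ we have $\eta u_\pm=0$ and $\hat L\ge0$.

\emph{Step 2: the smoothing.} Let $P_0$ be smooth and convex, with $P_0=0$ on $(-\infty,\lambda/2]$ and $P_0'=1$ on $[\lambda,\infty)$. For $\varepsilon\in(0,1)$ let
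\[
P(s)=\varepsilon s+(1-\varepsilon)P_0(s),\qquad\tau=\varepsilon+(1-\varepsilon)\chi^2,
\]
so that $\dot\tau^2/\tau\le4\dot\chi^2$. We apply Lemma \ref{smooth} to $\hat L$ and $\mu$, and keep its notation. Below, $C',C''$ denote constants which may depend on $N$ and $\hat L$, but not on $\varepsilon$.

\emph{Step 3: $\rho\le\lambda/2$ outside $\Omega$.} Let $\delta=\lambda/2$ and fix $t$. Suppose that $\rho(x)>\delta$ at a point with $\dist_t(x,K_\mu)=2R_1$. The closed ball of center $x$ and radius $R_1$ is contained in $\Omega$, and $\mu$ vanishes on it. On this ball consider
\[
f=P(\rho)-\frac{\delta}{4d}\dist_t(x,\cdot)^2 .
\]
At the center $f>P(\delta)>0$. On the boundary $f\le\max\mu-\delta R_1^2/(4d)<0$. So $f$ has an interior maximum, at which $P(\rho)\ge f>P(\delta)$, that is, $\rho>\delta$. At that point (\ref{res}) gives $\Delta P(\rho)=\rho/\tau>\delta$, while (\ref{cal}) gives $\Delta P(\rho)\le\delta/2$, a contradiction.

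Thus $\rho\le\delta$ on the boundary of the compact set $N\setminus\{x\in Q:\dist_t(x,K_\mu)<2R_1\}$. In the interior of this set $\Delta P(\rho)=\rho/\tau>0$, so $\rho$ has no local maximum there. Hence $\rho\le\delta$ on the whole set, which contains $N\setminus\Omega$.

\emph{Step 4: an upper bound.} Let $\hat\Rc$ be the curvature of $\hat L$. Over $\Omega$ we have $\hat\Rc=\Rc\ge-\kappa$. Outside $\Omega$ we have $\hat\Rc(v)\ge-C'(1+|v|^2)$ and, by Step 3, $P(\rho)=\varepsilon\rho$. Moreover $\tau=\varepsilon$ at the endpoints of $I$. So (\ref{master}) gives, after enlarging $C'$,
\[
\mathcal A+\mathcal D\le A_1+\varepsilon C'\Big(1+\int_I\av{\rho|v|^2}\,\dd t\Big),\qquad A_1:=A+\kappa|I|+2d\int_I\dot\chi^2\dd t .
\]
Since $v=w+\nabla\sigma$, and $|w|^2-4\hat L(w)$ is bounded from above on $I\times TN$, the integral of $\av{\rho|v|^2}$ is at most $8\mathcal A+4\mathcal D+C''$. For small $\varepsilon$ we therefore have
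\begin{equation}\label{up}
c_1\mathcal A+c_2\mathcal D\le A_1+1\qquad\text{with some }c_1,c_2\in[\tfrac12,1].
\end{equation}

\emph{Step 5: a lower bound.} Along each flow line of $w$ we use the domination of $\eta u_-$ on $[s_0,t_*]$ and that of $\eta u_+$ on $[t_*,s_2]$. Averaging over the flow lines gives
\[
\mathcal A\ge\av{\eta F\rho}\big|_{t_*}-\av{\eta u_-\rho}\big|_{s_0}+\av{\eta u_+\rho}\big|_{s_2}.
\]
Let $\xi:N\to[0,1]$ be smooth, supported in $K'$ and equal to $1$ on $K$. At the times $s_0$ and $s_2$, Eq.\ (\ref{res}) gives $\av{\xi\rho}=1+\varepsilon\av{P\Delta\xi}$. So the mass of $\rho$ outside $K'$ at these times tends to zero with $\varepsilon$. For small $\varepsilon$ it follows that
\begin{equation}\label{low}
\mathcal A\ge\int_\Omega F\rho\,\dd m_{t_*}-C_1,\qquad C_1:=1+2\max_{I\times K'}(|u_-|+|u_+|).
\end{equation}
By (\ref{up}) and (\ref{low}),
\begin{equation}\label{both}
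\int_\Omega F\rho\,\dd m_{t_*}+\mathcal D\le2(A_1+C_1+1).
\end{equation}
The right-hand side does not depend on $\mu,\lambda,\Lambda,R$.

\emph{Step 6: conclusion.} Fix such a small $\varepsilon$. Let $\rho_t$ be equal to $\rho(t,\cdot)$ on $\Omega$ and to zero on $Q\setminus\Omega$. Then (a) follows from Lemma \ref{smooth}, and (c) from (\ref{both}). By Step 3 the passage to $\Omega$ does not change $Z$, so (d) follows from (\ref{ent}) and (\ref{both}).

For (b) let $\xi=(1-\dist_t(x,\cdot)^2/R^2)_+$, which is supported in $\Omega$. It is the maximum of two functions which satisfy $\Delta(\cdot)\ge-2d/R^2$ in the sense of distributions, by (\ref{cal}), so it satisfies this inequality too. Since $\tau(t)=1$,
\[
\av{\xi\rho}=\av{\xi\mu}+\av{\xi\Delta P}\ge1-\frac{r^2}{R^2}-\frac{2d}{R^2}.\qedhere
\]
\end{proof}

\section{Finite distance and global hyperbolicity}

\subsection{The sublevels of the excess}\label{subl}

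Assume (H). Fix $e_0,e_1$, a time $t_*\in(t_0,t_1)$ and $c>0$, and consider the open set
\[
O=\{x\in Q:\ F_{e_0,e_1}(t_*,x)<c\}.
\]
We shall prove that $O$ is bounded. The idea is that Proposition \ref{key}(d) prevents a cloud of bounded action both from spreading over a very large volume and from concentrating in a very small one.

Choose times $t_-<s_0<s_1<t_0$, $s_2=t_1$ and $t_+>t_1$ in $T$, and events $e_\pm$ at the times $t_\pm$. Let $z$ be coordinates centered at $q_0$, defined in a neighborhood of the compact ball $K_0=\{|z|\le1\}$. Let $K$ be a compact neighborhood of $K_0\cup\{q_1\}$, and let $A_0=c+S(e_0,e_1)$.

For $x\in O$ there is a path from $e_0$ to $e_1$ through $(t_*,x)$ with action less than $A_0$. By approximation we can take it smooth, and constant for $t$ near $t_0$. It is then an integral curve of a smooth vector field $Y^x$ on $[t_0,t_1]\times Q$ which has compact support and vanishes for $t$ near $t_0$. By continuity there is an open neighborhood $O_x\subset\Ball_{t_*}(x,1)$ of $x$ with the following property: the integral curves of $Y^x$ through $\{t_*\}\times O_x$ have action less than $A_0$, and their endpoints lie in $K$.

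\begin{proposition}\label{fin}
The set $O$ has finite $m_{t_*}$-volume.
\end{proposition}

\begin{proof}
Suppose that the volume is infinite. For every $\lambda>0$ there is then a smooth probability density $\bar\mu\le\lambda$ on $(Q,m_{t_*})$ with compact support in $O$. By a partition of unity we split it into finitely many pieces, each supported in some $O_x$. We transport each piece by the flow of the corresponding $Y^x$, extended by zero to $[s_0,t_0]$.

The sum is a cloud $\mu$ with $\mu(t_*,\cdot)=\bar\mu$, supported in $K$ at the times $s_0,s_1,s_2$. Its action is at most $A=A_0+(t_0-s_0)\max_{[s_0,t_0]\times K}|V|$, which does not depend on $\lambda$.

Choose $r$ with $K\subset\Ball_{s_1}(q_0,r)$. Let $R^2=2(r^2+2d)$ and $\Lambda^{-1}=4\,m_{s_1}(\Ball_{s_1}(q_0,R))$, and apply Proposition \ref{key} with $\lambda<\Lambda$. By (a), $Z(\rho_{t_*})=0$. By (b), $\rho_{s_1}$ has mass at least $1/2$ in $\Ball_{s_1}(q_0,R)$. The part of this ball where $\rho_{s_1}<\Lambda$ carries mass at most $1/4$, so $Z(\rho_{s_1})\ge\ell/4$. Now (d) gives $\ell/4\le C\sqrt{1+\ell}$, which is false for $\lambda\to0$.
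\end{proof}

\begin{proposition}\label{bdd}
The set $O$ is relatively compact.
\end{proposition}

\begin{proof}
Fix a smooth probability measure supported in $K_0$, and let $\lambda$ be the maximum of its density with respect to $m_{s_1}$. Fix also a smooth function $\zeta:[s_0,t_0]\to[0,1]$ which vanishes on $[s_0,s_1]$ and equals $1$ near $t_0$.

Let $x\in O$ and $r_0\in(0,1)$, and set $r(t)=1-(1-r_0)\zeta(t)$. We extend $Y^x$ to $[s_0,t_0]$ as the field $(\dot r/r)\,z^i\p_{z^i}$, multiplied by a cutoff function equal to $1$ on $K_0$. The integral curves issued from $K_0$ at the time $s_0$ are $z(t)=r(t)z(s_0)$, so their action on $[s_0,t_0]$ is bounded independently of $r_0$. For small $r_0$ they all pass through $\{t_*\}\times O_x$.

Transporting the fixed measure by this flow gives a cloud $\mu$. Its action is bounded independently of $x$, and it is supported in $K$ at the times $s_0,s_2$. Moreover $\mu(s_1,\cdot)\le\lambda$, and $\mu(t_*,\cdot)$ is supported in $\Ball_{t_*}(x,1)$.

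Let $C$ be the constant of Proposition \ref{key}. Choose $\Lambda$ so large that $C\sqrt{1+\ell}\le\ell/4$, and let $R^2=4(1+2d)$. These constants do not depend on $x$. By (a), $Z(\rho_{s_1})=0$, so $Z(\rho_{t_*})\le\ell/4$ by (d). Consequently the measure $\rho_{t_*}\dd m_{t_*}$ gives
\begin{itemize}
\item mass at most $1/4$ to $\{\rho_{t_*}\ge\Lambda\}$;
\item mass at most $1/4$ to the complement of $O'=\{F_{e_-,e_+}(t_*,\cdot)<4C\}$, by (c);
\item mass at least $3/4$ to $\Ball_{t_*}(x,R)$, by (b).
\end{itemize}
It follows that
\[
m_{t_*}\big(\Ball_{t_*}(x,R)\cap O'\big)\ge\frac1{4\Lambda}\qquad\text{for every }x\in O .
\]
By Proposition \ref{fin}, applied to $e_-$ and $e_+$, the set $O'$ has finite volume. So $O$ cannot contain infinitely many points at mutual distance larger than $2R$. Thus $O$ is bounded, and it is relatively compact because $a_{t_*}$ is complete.
\end{proof}

\subsection{Coercivity}

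\begin{theorem}\label{gh}
Let the wave fronts be complete, and let $\Rc$ be bounded from below on $I\times TQ$ for every compact interval $I\subset T$, as happens under the null convergence condition. The following are equivalent:
\begin{itemize}
\item[(i)] the Lorentzian distance of $(M,g)$ is finite, that is, $S$ is finite;
\item[(ii)] the action is coercive;
\item[(iii)] $(M,g)$ is globally hyperbolic;
\item[(iv)] there is a dominated function $u:E\to\R$.
\end{itemize}
If they hold, any two events at different times are joined by a minimizer.
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(iii) and the last statement are in (D3). If (iii) holds there is an acausal Cauchy hypersurface \cite{geroch}. It meets each integral line of $n$ once, so it is a graph $y=u(e)$, and $u$ is dominated by (D1). The implication (iv)$\Rightarrow$(i) is immediate.

Let us prove (i)$\Rightarrow$(ii). It is trivial for compact $Q$, so we can assume (H). Suppose that $q_j$ are paths from $e_0$ to $e_1$ with action at most $A$, and that $q_j(t_j)$ leaves every compact set for some times $t_j\to t_*\in[t_0,t_1]$.

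The points $q_j(t_*)$ lie in a compact set $K'$. This is clear if $t_*$ is an endpoint. Otherwise $F_{e_0,e_1}(t_*,q_j(t_*))\le A-S(e_0,e_1)$, and Proposition \ref{bdd} applies. Let $K$ be a compact neighborhood of $K'$. For large $j$ the path $q_j$ has a subarc in $K$ which joins $K'$ and $\p K$ and has duration at most $|t_j-t_*|$. By Lemma \ref{short} the action of this subarc tends to $+\infty$.

The remaining arcs have action bounded from below. Indeed, for $e_-$ earlier than $e_0$ the function $S(e_-,\cdot)$ is dominated, and it is bounded on the compact set $\{e_0,e_1\}\cup([t_0,t_1]\times K)$, which contains their endpoints. So the action of $q_j$ tends to $+\infty$, a contradiction.
\end{proof}

The next result is known for almost quadratic potentials with $\p_ta_t=b_t=0$ \cite[Cor.\ 4.30]{min}. It fails for incomplete wave fronts, even in vacuum \cite[Sect.\ 7.1]{min}.

\begin{corollary}\label{slab}
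Under the assumptions of Theorem \ref{gh}, $(M,g)$ is strongly causal at a point $(\bar t,\bar q,\bar y)$ if and only if the slab $\{|t-\bar t|<\delta\}$ is globally hyperbolic for some $\delta>0$.
\end{corollary}

\begin{proof}
Suppose that the slab is not globally hyperbolic. By Theorem \ref{gh}, applied to the slab, $S$ takes the value $-\infty$ in it. By the triangle inequality $S((\bar t-\delta,\bar q),(\bar t+\delta,\bar q))=-\infty$. If this happens for all small $\delta$, strong causality fails at the given point by (D4). The converse holds because $t$ is non-decreasing along causal curves, so that the slabs are causally convex.
\end{proof}

\section{The splitting theorem}

\subsection{Laplacian comparison}

For a continuous function $u$ we understand $\theta[u]=\Delta u+k$ as a distribution on each wave front. Given Theorem \ref{gh}, the following comparison is obtained by Calabi's support function argument \cite{calabi}.

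\begin{proposition}\label{lap}
Let the wave fronts be complete, let $\Rc\ge0$ and let $S$ be finite. Then
\[
\theta[S(e_0,\cdot)]\le\frac d{t-t_0}\quad(t>t_0),\qquad\theta[-S(\cdot,e_1)]\ge-\frac d{t_1-t}\quad(t<t_1).
\]
\end{proposition}

\begin{proof}
By Theorem \ref{gh} there is a minimizer $z$ from $e_0$ to $e=(t,x)$. Let $t'\in(t_0,t)$ and $e'=(t',z(t'))$. Since $z$ minimizes on the larger interval $[t_0,t]$, Jacobi's theorem shows that no instant of $(t',t]$ is conjugate to $t'$. Hence the action of the extremals issued from $e'$ with velocity close to $\dot z(t')$ defines a smooth solution $W$ of the Hamilton-Jacobi equation near each point of $z|_{(t',t]}$, and $z$ is one of its characteristics. The function $S(e_0,e')+W$ supports $S(e_0,\cdot)$ from above at $e$.

By (\ref{boch}) the function $\vartheta(s)=\theta[W](s,z(s))$ satisfies $\dot\vartheta\le-\vartheta^2/d$ on $(t',t]$. If $\vartheta(t)>0$, then $\vartheta$ is positive on this interval and $0<1/\vartheta(s)\le1/\vartheta(t)-(t-s)/d$. So in every case $\vartheta(t)\le d/(t-t')$. Letting $t'\to t_0$ we obtain the first inequality in the sense of support functions. For a continuous function this implies the distributional inequality: after subtracting a local smooth solution of the corresponding Poisson equation, Calabi's maximum principle shows that the function is superharmonic.

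For the second inequality we use the extremals which end at a point of a minimizer from $e$ to $e_1$, and integrate the Riccati inequality towards the future.
\end{proof}

\subsection{Smoothness of the Busemann functions}

Let $T=\R$ and let $\gamma$ be an entire minimizer. We write $\hat\gamma(t)=(t,\gamma(t))$ and $\alpha(t)=\int_0^tL(s,\gamma,\dot\gamma)\,\dd s$. The \emph{Busemann functions} of $\gamma$ are $u^\pm=\lim_{j\to\infty}u_j^\pm$, where
\[
u_j^-=\alpha(-j)+S(\hat\gamma(-j),\cdot),\qquad u_j^+=\alpha(j)-S(\cdot,\hat\gamma(j)).
\]

\begin{theorem}\label{split}
Let $T=\R$, let the wave fronts be complete, and let the null convergence condition hold. Suppose that $(M,g)$ has a complete lightlike line not tangent to $n$, that is, that there is an entire minimizer $\gamma$. Then
\begin{itemize}
\item[(a)] The Busemann functions of $\gamma$ coincide with a smooth solution $u:E\to\R$ of the Hamilton-Jacobi equation, and $\gamma$ is one of its characteristics.
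\item[(b)] The flow $\nu_t$ of $v[u]$, with $\nu_0=Id$, is defined for all times, and $\nu_t:(Q,a_0)\to(Q,a_t)$ is an isometry.
\item[(c)] The diffeomorphism $\Phi(t,q',y')=(t,\nu_t(q'),y'+u(t,\nu_t(q')))$ satisfies
\[
\Phi^*g=a_0-2\,\dd t\,\dd y' .
\]
In particular $(M,g)$ is geodesically complete, and the motions are the curves $\nu_t(c(t))$, with $c$ a geodesic of $(Q,a_0)$.
\end{itemize}
Conversely, if $g$ takes the form (c), then every curve $t\mapsto\nu_t(q')$ is an entire minimizer.
\end{theorem}

\begin{proof}
\emph{Step 1: minimizers exist.} Let $t_0<t_1$ and let $j>|t_0|+|t_1|$. Fix a path from $\hat\gamma(-j)$ to $e_0$ and one from $e_1$ to $\hat\gamma(j)$. Joining them with any path from $e_0$ to $e_1$ gives a total action of at least $\alpha(j)-\alpha(-j)$. So $S$ is finite, and Theorem \ref{gh} and Proposition \ref{lap} apply.

\emph{Step 2: $u^\pm$ are continuous.} By the triangle inequality and the minimality of $\gamma$, on $\{|t|<j\}$ we have
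\[
u_j^+\le u_{j+1}^+\le u_{j+1}^-\le u_j^- ,
\]
and all these functions equal $\alpha(t)$ at $\hat\gamma(t)$. So the sequences are locally uniformly bounded. Their limits $u^+\le u^-$ are dominated, and $\gamma$ is calibrated for both.

Fix $(\bar t,\bar q)$, a compact neighborhood $K'$ of $\bar q$, and a compact neighborhood $K$ of $K'$. Let $j$ be large. A minimizer from $\hat\gamma(-j)$ to $e\in[\bar t-1,\bar t+1]\times K'$ is $u_j^-$-calibrated. Hence its subarcs in $[\bar t-2,\bar t+2]\times K$ have action bounded independently of $j$ and $e$. By Lemma \ref{short} there is $\delta\in(0,\frac12)$ such that all these minimizers stay in $K$ during their last $2\delta$ units of time. Therefore
\begin{equation}\label{rep}
u_j^-(e)=\min_{x\in K}\big[u_j^-(\bar t-\delta,x)+S((\bar t-\delta,x),e)\big]
\end{equation}
for $e\in[\bar t-\frac\delta2,\bar t+\frac\delta2]\times K'$. Since $S$ is continuous, the functions $u_j^-$ are equicontinuous there. So they converge locally uniformly on $E$, and (\ref{rep}) holds for $u^-$ too. A minimizer from a point which attains the minimum is then $u^-$-calibrated. Thus every event is the final point of a smooth $u^-$-calibrated curve. In the same way $u_j^+$ converges locally uniformly to $u^+$.

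\emph{Step 3: $u^-=u^+$.} Passing to the limit in Proposition \ref{lap} gives $\theta[u^-]\le0\le\theta[u^+]$. On each wave front, $u^--u^+$ is therefore a continuous, non-negative, superharmonic function which vanishes at $\gamma(t)$. By the strong minimum principle it vanishes identically. Let $u=u^\pm$; it satisfies $\Delta u+k=0$ on each wave front.

\emph{Step 4: $u$ is smooth.} By interior elliptic estimates \cite{gt}, $u(t,\cdot)$ is smooth, with bounds on its derivatives which are locally uniform in $t$. As $u$ is continuous, all its spatial derivatives are continuous on $E$.

Let $z$ be a smooth path ending at $e=(t,x)$ with velocity $w$. Domination gives, for $s\uparrow t$,
\begin{align*}
u(t,x)-u(s,x)&=\big[u(t,x)-u(s,z(s))\big]+\big[u(s,z(s))-u(s,x)\big]\\
&\le(t-s)\big[L(w)-\dd_qu(w)\big]+o(t-s),
\end{align*}
with equality if $z$ is calibrated. The minimum over $w$ of $L(w)-\dd_qu(w)$ is $-H(t,x,\dd_qu)$. Taking first the minimizing $w$, and then a calibrated $z$, we see that the left time derivative of $u$ exists and equals $-H(t,x,\dd_qu)$. A continuous function with a continuous left derivative is $C^1$, so $\p_tu=-H(t,q,\dd_qu)$. Differentiating this equation repeatedly shows that $u$ is smooth. Since $\gamma$ is calibrated, (\ref{young}) gives $\dot\gamma=v[u]$. This proves (a).

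\emph{Step 5: the splitting.} Since $h[u]=0$ and $\theta[u]=0$, Eq.\ (\ref{boch}) gives $|B[u]|^2+\Rc(v[u])=0$. Hence $B[u]=0$, so the local flow of $v[u]$ preserves lengths.

Given $(t',x)$, join $\gamma(t')$ to $x$ by a smooth curve, of $a_{t'}$-length $R$. As long as the flow is defined on the whole curve, the image of the curve stays within $a_t$-distance $R$ of $\gamma(t)$. By Lemma \ref{unif} it stays in a compact set on bounded time intervals, so the flow can be continued for all times. This proves (b).

Finally, let $v=v[u]$ and $y=y'+u$. Using $\p_tu+V=-\frac12|v|^2$, the metric (\ref{eis}) becomes
\[
g=a_t(\dd q-v\,\dd t,\dd q-v\,\dd t)-2\,\dd t\,\dd y' ,
\]
and the substitution $q=\nu_t(q')$ gives (c). Conversely, in the product metric the curves with $q'$ and $y'$ constant are complete lightlike lines transverse to $n$.
\end{proof}

\begin{remark}[Compact wave fronts]
Let $Q$ be compact, $T=\R$ and $\Rc\ge0$. There is a locally Lipschitz global weak KAM solution, and it has calibrated curves defined on $(-\infty,j]$ for every $j$ \cite[Prop.\ 9.8, Theor.\ 9.10]{min}. Their velocities at $t=0$ are bounded and the Euler-Lagrange flow is complete, so a subsequence converges to an entire minimizer. Thus Theorem \ref{split} applies.

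In the coordinates $(t,q',y')$ every global weak KAM solution $f$ satisfies
\[
f(t,x)=\min_{x'}\Big[f(s,x')+\frac{\dist_0(x,x')^2}{2(t-s)}\Big],\qquad s<t .
\]
Letting $s\to-\infty$ shows that $f$ does not depend on $x$, and then the same formula shows that it is constant. For smooth data this is the regularity, uniqueness and splitting statement of \cite[Theor.\ 11.12]{min}.
\end{remark}

\subsection{Time independent metrics}

Point (b) below extends to complete manifolds the Riemannian rigidity theorem \cite[Theor.\ 12.18(b)]{min}. The example of a uniform force in $\R^d$ shows that the function $W$ need not be constant, in contrast with the compact case.

\begin{corollary}
Let $T=\R$, let $a$ be a complete metric independent of time, and let $\Rc\ge0$.
\begin{itemize}
\item[(a)] If $b=0$, there is an entire minimizer if and only if $\Hess V(t,\cdot)=0$ for every $t$. In particular, a pp-wave over Euclidean space which satisfies the null convergence condition has a complete lightlike line transverse to $n$ only if it is flat.
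\item[(b)] If $b$ and $V$ are independent of time and there is an entire minimizer, then
\[
L=\tfrac12|v-X|^2-W+\dd f(v),
\]
where $X$ is a Killing field, $f$ is a smooth function and $\Hess W=0$. If $W$ is bounded on one side, then it is constant and $H(q,\dd f)=W$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $u$ be given by Theorem \ref{split}. The equation $B[u]=0$ reads $2\Hess u=\mathcal L_{b^\sharp}a$.

(a). Here $\nabla u$ is parallel on each wave front, and so is $\nabla V=-\p_t\nabla u$. Conversely, let $\Hess V=0$ and $u_0=-\int_0^tV\,\dd s$. Then $|\nabla u_0|$ depends only on $t$, so $u_0-\frac12\int_0^t|\nabla u_0|^2\dd s$ solves the Hamilton-Jacobi equation and has complete characteristics. They are entire minimizers by (\ref{young}).

(b). Let $f=u(0,\cdot)$, $X=v[u](0,\cdot)$ and $W=V+\frac12|X|^2=-\p_tu(0,\cdot)$. The expression for $L$ follows from $b=\dd f-X^\flat$, and $X$ is Killing because $B[u]=0$. Differentiating $2\Hess u=\mathcal L_{b^\sharp}a$ in time gives $\Hess W=0$. On a complete manifold a non-constant function with vanishing Hessian is unbounded on both sides.
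\end{proof}

\section{Some examples}

\subsection{The wave fronts must be complete}

A free particle in an open Euclidean ball has $\Rc=0$ and finite $S$, but its action is not coercive. So completeness cannot be dropped in Theorem \ref{gh}.

For Theorem \ref{split}, consider $L=\frac12\dot x^2-x^4$ on the region $|x|<s(t)$, where $s(t)=\frac14(1+t^2)^{-1}$. In the coordinate $q=x/s(t)\in(-1,1)$ this Lagrangian has the form (\ref{lag}). We have $\Rc=12x^2\ge0$, so the spacetime is not flat and does not split. A path which starts and ends at $x=0$ satisfies $\|x\|_1\le\pi/4$ and
\[
2\|x\|_\infty^{3/2}\le\tfrac32\int|x|^{1/2}|\dot x|\,\dd t\le\tfrac32\|x\|_1^{1/2}\|\dot x\|_2 .
\]
Hence $\int x^4\dd t\le\frac9{16}\|x\|_1^2\|\dot x\|_2^2\le\frac12\|\dot x\|_2^2$, and $x=0$ is an entire minimizer.

\subsection{The curvature bound is needed}

Let $Q=\R$ and $L=\frac12(v+t(1+q^2))^2$. The wave fronts are complete and $S\ge0$. For $\alpha\in[0,\pi/2)$ the paths $q(t)=\tan(\alpha-t^2/2)$, $|t|\le1$, have zero action, and their endpoints lie in a bounded set. They can be joined to fixed events at $t=\pm2$ at a bounded cost. Since $q(0)\to\infty$ as $\alpha\to\pi/2$, the action is not coercive.

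\subsection{Causal simplicity does not replace finite distance}

Let $Q=\R$ and $L=\frac12v^2-\frac12q^2-\sqrt{1+q^2}$, so that $\Rc>0$. On time intervals of length less than $\pi$ the action is coercive, by the Poincar\'e inequality. If $t_1-t_0=\pi$, add $\beta\sin(t-t_0)$ to a given path. The quadratic part of the action changes by a term linear in $\beta$, while the square root contributes at most $C-2|\beta|$. Choosing the sign of $\beta$, we find $S=-\infty$ for $t_1-t_0=\pi$, and hence for $t_1-t_0\ge\pi$. By (D2)--(D4) the spacetime is causally simple but not globally hyperbolic.

\subsection{The Euler-Lagrange flow can be incomplete}\label{inc}

In $\R^3$, for $j\ge1$, spread the mass $2^{-j}$ uniformly on the segment $[j-1,j+1]$ of the $x$-axis. Its Newtonian potential is $-\infty$ on the segment. After convolution with a sufficiently narrow radial mollifier, the potential is smooth and at most $-(j+1)^4$ on the segment.

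The sum $V$ of these potentials is smooth, subharmonic, non-positive and axially symmetric, and $V\le-x^4$ on the positive $x$-axis. So $L=\frac12|v|^2-V$ satisfies $\Rc\ge0$ and $S\ge0$. Nevertheless, a motion of positive energy along the axis satisfies $\dot x\ge\sqrt2\,x^2$, and reaches infinity in finite time.

\section{Conclusions}

Under the null convergence condition, the completeness of each single wave front is enough to control the global behavior of the action. A lower bound on the action gives coercivity, hence global hyperbolicity, minimizers and the Laplacian comparison. One entire minimizer then forces the system to be a geodesic flow seen from a moving frame. Geodesic completeness and global hyperbolicity, which are hypotheses in the general null splitting theorems, become conclusions.

Two restrictions remain. We have worked with smooth coefficients, while the compact theorem of \cite{min} holds for $C^3$ coefficients. We have also assumed that the lightlike line is complete. We do not know whether, under the equivalent conditions of Theorem \ref{gh}, a motion which minimizes the action on all its compact subintervals can escape to infinity in finite time. If it cannot, then for $T=\R$ and finite distance every lightlike line transverse to $n$ would be complete, and Theorem \ref{split} would apply to it.

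\end{document}
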